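\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Solitary water waves over a change of depth]{On the non-existence of pure solitary waves over a change of depth for the gravity water waves equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the passage of solitary waves over a bottom joining two different depths, for the two-dimensional irrotational Euler equations with a free surface. We show that a small solitary wave never emerges as a pure solitary wave. For a wave of arbitrary amplitude the same is true, except possibly for countably many values of the final depth. We also exclude fission into a pure train of transmitted solitary waves, under explicit conditions which hold at every amplitude once the depths differ by a factor of two. The bottom need not be slowly varying, monotone or close to flat.
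\end{abstract}
\maketitle

\section{Introduction and Main Results}

The subject of this paper is the system of two-dimensional \emph{gravity water waves} over a fixed bottom $y=-d(x)$:
\be\label{WW}
\begin{cases}
\Delta\phi=0 & \text{in } \Omega_t:=\{-d(x)<y<\eta(t,x)\},\\
\phi_y+d'\phi_x=0 & \text{on } y=-d(x),\\
\eta_t+\eta_x\phi_x-\phi_y=0,\quad \phi_t+\frac12|\nabla\phi|^2+g\eta=0 & \text{on } y=\eta(t,x).
\end{cases}
\ee
Here $\eta$ is the elevation of the free surface, $\phi$ is the velocity potential and $g>0$ is the gravity. We write $\psi(t,x):=\phi(t,x,\eta(t,x))$, and we refer to \cite{La} for the Cauchy problem. The flow preserves the \emph{energy}
\be\label{E}
E:=E_k+E_p,\qquad E_k:=\frac12\iint_{\Omega_t}|\nabla\phi|^2,\qquad E_p:=\frac g2\int_\R\eta^2 .
\ee
Formally, it also preserves the \emph{mass} and the \emph{circulation}
\be\label{MG}
M:=\int_\R\eta\,dx,\qquad \Gamma:=\int_\R\psi_x\,dx .
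\ee
Neither of these two integrals is controlled by the energy, or by a Sobolev norm of $(\eta,\psi_x)$.

Over a flat bottom $d\equiv h$, system \eqref{WW} has \emph{solitary waves} $S$. These are smooth solutions of finite energy
$$
\eta=\eta_S(x-ct),\qquad \phi=\phi_S(x-ct,y),\qquad \eta_S\not\equiv0 ,
$$
which we always take in the class of Definition \ref{reg} below. Small ones were constructed in \cite{FH,Be}, and large ones in \cite{AT}. We call $h$ the depth of $S$, $c$ its speed, and $F:=|c|/\sqrt{gh}$ its Froude number. The following known facts will be used.
\begin{enumerate}
\item[(S1)] One has $F>1$. After a translation, $\eta_S$ is even, positive, and decreasing on $(0,\infty)$. The functions $\eta_S$ and $\nabla\phi_S$ decay exponentially together with their derivatives, and $\partial_x\phi_S\neq c$ in the closed fluid domain \cite{CS,KLW}.
\item[(S2)] One has $F^2<2$ \cite{St,KP}.
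\item[(S3)] The small waves of \cite{FH,Be}, which we call \emph{Friedrichs--Hyers waves}, are parametrized by $\ve:=(F^2-1)^{1/2}\ll1$. At leading order $\eta_S$ equals $h\ve^2\operatorname{sech}^2(\sqrt3\,\ve x/2h)$, and $M\sim\frac4{\sqrt3}h^2\ve$ as $\ve\to0$.
\end{enumerate}

\subsection{The problem and its history}
Let a solitary wave come from a region of depth $h_-$ and enter a region of depth $h_+\ne h_-$. Can it end up as an exact solitary wave of the new depth, or as a train of such waves, with no loss of energy to radiation?

This question has been studied mostly by formal asymptotics, for small waves and gentle slopes. In that regime a modulated solitary wave cannot conserve both its energy and its mass. The missing mass is attributed to a shelf and to a long reflected wave; see Kaup and Newell \cite{KaN}, Miles \cite{Mi}, and Knickerbocker and Newell \cite{KnN}. On the other hand, Tappert and Zabusky \cite{TZ} and Johnson \cite{Jo} found that, in the Korteweg--de Vries (KdV) approximation, a soliton climbing a shelf with
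\be\label{eigen}
\frac{h_+}{h_-}=\Big(\frac{n(n+1)}2\Big)^{-4/9},\qquad n=2,3,\dots,
\ee
splits into exactly $n$ solitons and leaves no dispersive tail.

Our aim is to treat the question for the full system \eqref{WW}, outside any asymptotic regime.

\subsection{Framework and hypotheses}
We assume throughout that, for some $h_-,h_+>0$,
\be\label{d}
d\in C^\infty(\R),\qquad d>0,\qquad d-h_\pm\in H^k(\R_\pm)\quad\text{for all }k .
\ee

\begin{defn}[Regular solution]\label{reg}
A solution of \eqref{WW} defined for all $t\in\R$ is \emph{regular} if $\eta\in C^1(\R^2)$, $\phi$ is of class $C^2$ in $(t,x,y)$ up to the boundary, $\inf(d+\eta)>0$, and
\be\label{bound}
\sup_{t\in\R}\big(\|\eta(t)\|_{H^4(\R)}+\|\nabla\phi(t)\|_{H^3(\Omega_t)}+\|\phi_t(t)\|_{L^\infty(\Omega_t)}\big)<\infty .
\ee
\end{defn}

The size of the supremum in \eqref{bound} plays no role. Let $U(t)$ denote the velocity field $\nabla\phi(t)$, extended by zero outside $\Omega_t$.

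\begin{defn}[Pure solution]\label{pure}
A regular solution is \emph{pure as $t\to+\infty$} if there exist solitary waves $S_1,\dots,S_n$, with profiles $(\eta_j,U_j)$ and speeds $c_j$, and continuous functions $\rho_1,\dots,\rho_n$, such that the following holds as $t\to+\infty$.
\begin{enumerate}
\item Each $\rho_j(t)$ tends to $+\infty$ or to $-\infty$, and the depth of $S_j$ is $h_+$ or $h_-$ accordingly.
\item $|\rho_i(t)-\rho_j(t)|\to\infty$ for $i\neq j$.
\item The energy of the remainder tends to zero:
\be\label{conv}
\Big\|\eta(t)-\sum_j\eta_j(\cdot-\rho_j(t))\Big\|_{L^2(\R)}+\Big\|U(t)-\sum_jU_j(\cdot-\rho_j(t),\cdot)\Big\|_{L^2(\R^2)}\to0 .
\ee
\end{enumerate}
The $S_j$ are the \emph{outgoing waves}. Purity as $t\to-\infty$ and \emph{incoming waves} are defined in the same way. A solution is \emph{pure} if it is pure in both directions of time.
\end{defn}

\begin{rem}
No rate of convergence is required in \eqref{conv}. The waves may be large or unstable, they may travel in either direction, and several of them may have the same speed.
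\end{rem}

\subsection{Earlier rigorous results}
The available theorems on solitons in a variable medium mostly concern model equations. For KdV with a slowly varying potential, the motion of a soliton over long finite times was described by Dejak and Sigal \cite{DS} and by Holmer \cite{Ho}. Mu\~noz \cite{Mu1} followed the soliton for all times in generalized KdV equations with a slowly varying nonlinearity, and proved that it is not pure after the interaction. He later bounded the defect from below \cite{Mu2}. For the $abcd$ Boussinesq system, de Laire, Goubet, Mart\'inez, Mu\~noz and Poblete \cite{LGMMP} showed that a stable solitary wave survives a small and slowly varying deformation of the bottom, with an upper bound on the defect.

For the Euler equations with strong surface tension, Ming, Rousset and Tzvetkov \cite{MRT} constructed multi-solitons in one direction of time over a flat bottom. Mart\'inez \cite{Ma} considered the corresponding construction for one wave over a slowly varying bottom. For pure gravity waves, Pego and Sun \cite{PS} proved the asymptotic linear stability of small solitary waves. These works do not decide whether a solitary wave of \eqref{WW} can cross a change of depth and remain pure, and we know of no published result that does.

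\subsection{Main Results}
Our first result says that mass and circulation cannot leak out of a pure solution, even though \eqref{conv} gives no information in $L^1$.

\begin{thm}[Balance laws]\label{T1}
Assume \eqref{d}. For every pure solution of \eqref{WW},
\be\label{balance}
\sum_{\rm incoming}(E,M,\Gamma)[S_j]=\sum_{\rm outgoing}(E,M,\Gamma)[S_j].
\ee
\end{thm}

For a single outgoing wave, these three relations are overdetermined.

\begin{thm}[Non-existence of pure solitary-wave solutions]\label{T2}
Let $S$ be a solitary wave of depth $h_-$ and positive speed. There is a set $\cH(S)\subset(\frac12h_-,2h_-)$, depending only on $S$, with the following properties.
\begin{enumerate}
\item \emph{Non-existence}. If $d$ satisfies \eqref{d} with $h_+\notin\cH(S)$, then \eqref{WW} has no pure solution with $S$ as its only incoming wave and with a single outgoing wave.
\item \emph{Arbitrary amplitude}. The set $\cH(S)$ is at most countable.
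\item \emph{Small amplitude}. There is an absolute constant $F_0>1$ such that $\cH(S)=\{h_-\}$ for every Friedrichs--Hyers wave with $F<F_0$.
\end{enumerate}
\end{thm}

\begin{rem}
The constant $F_0$ does not depend on the bottom. In particular, the ratio $h_+/h_-\neq1$ may be arbitrarily close to $1$ while the amplitude is kept fixed.
\end{rem}

The last result allows any number of waves.

\begin{thm}[Non-existence of pure fission]\label{T3}
Assume \eqref{d}. Consider a regular solution which is pure as $t\to-\infty$, and whose incoming waves all come from $x=-\infty$. Let $F$ be the largest of their Froude numbers.
\begin{enumerate}
\item \emph{Deeper water}. If $F^2\le h_+/h_-$, then the solution is not pure as $t\to+\infty$. This condition always holds when $h_+\ge2h_-$.
\item \emph{Shallower water}. If $F^2\le1+\frac23(1-h_+/h_-)$, or if $h_+\le\frac12h_-$, then the solution cannot be pure as $t\to+\infty$ with all its outgoing waves going to $x=+\infty$.
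\end{enumerate}
\end{thm}

\begin{rem}
Part (2) applies to the depths \eqref{eigen} at every amplitude if $n\ge3$, and for $F^2\le\frac54$ if $n=2$. In these cases the exact fission of the KdV approximation does not take place in the Euler equations. With the bound $F<1.3451$ of Lokharu and Weber \cite{LW} in place of (S2), the depth ratio $2$ can be replaced by $1.81$ in both theorems.
\end{rem}

\begin{rem}
Let us state what is not proved here.
\begin{enumerate}
\item For large waves we do not show that $\cH(S)=\{h_-\}$. This would follow if $(E,M,\Gamma)$ were known to determine the depth of a solitary wave.
\item We do not exclude pure transmission over an obstacle with $h_+=h_-$. Nor do we exclude, when $h_+<h_-$, a pure outcome with both transmitted and reflected solitary waves.
\item We make no claim of global existence. A solution emerging from a solitary wave may also fail to be pure by ceasing to be regular, for instance by breaking.
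\end{enumerate}
\end{rem}

\subsection{Sketch of the proofs}
The guiding idea is taken from \cite{Mu1}. There, purity and a monotonicity formula force the solution to decay. The decay makes the $L^1$ conservation law available, and that law is incompatible with the final soliton selected by the energy. Martel and Merle \cite{MM2} also used the $L^1$ law, in their study of pure multi-solitons of the quartic KdV equation.

In \cite{Mu1} the decay relies on the stability of the soliton, and the contradiction relies on its explicit scaling. Neither is available for large solitary water waves. We proceed as follows.

\begin{enumerate}
\item Solitary waves are faster than all linear waves. We deduce that the energy in a slightly supercritical cone is almost increasing, and hence exponentially small for a pure solution. This is a monotonicity formula in the spirit of Martel and Merle \cite{MM1} and of Mizumachi \cite{Miz}; see also the weighted estimates of \cite{PS}. The energy flux is nonlocal, and we bound it with the sharp constant $\sqrt{gh_\pm}$ by means of a barrier function.

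\item We never prove that the solution is integrable. Instead we test the two local laws behind \eqref{MG} against solutions of the linear long wave equations over a step, as in Lamb \cite{Lamb}, rescaled to a length $T\to\infty$. At times $\pm T$ these test functions are supported in the cone, where the solution is negligible. Only quadratic terms survive, and their limit is determined by \eqref{conv}.

\item We compare the invariants of solitary waves of different depths, using the classical integral identities \cite{St,LH} and the variational structure of Babenko's equation \cite{Ba}. For large waves we also use that its solutions form an analytic set, as in \cite{BDT}.
\end{enumerate}

Section \ref{S2} collects preliminary material. Sections \ref{S3} and \ref{S4} carry out the first two steps and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}. The appendices contain the proofs of two lemmas on steady waves.

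\section{Preliminaries}\label{S2}

\subsection{Notation}
We set $s_\pm:=\sqrt{gh_\pm}$. The letters $K,\gamma$ stand for positive constants whose values may vary. In Sections \ref{S3} and \ref{S4} they may depend on the solution. The trace of a function $f$ on the free surface is written $f|_\eta$. We shall use the reflection $x\mapsto-x$ and the time reversal $(t,\eta,\phi)\mapsto(-t,\eta,-\phi)$, which preserve the form of \eqref{WW}.

\subsection{Local conservation laws}
For a regular solution, define
\begin{gather*}
\cE:=\frac12\int_{-d}^\eta|\nabla\phi|^2dy+\frac g2\eta^2,\qquad \cF:=-\int_{-d}^\eta\phi_t\phi_x\,dy,\qquad Q:=\int_{-d}^\eta\phi_x\,dy,\\
N:=\Big(\frac12\phi_x^2-\frac12\phi_y^2+\eta_x\phi_x\phi_y\Big)\Big|_\eta,\qquad B_i:=\int_{-d}^\eta(y+d)^i\phi_y\,dy\quad(i=0,1).
\end{gather*}

\begin{lem}[Local conservation laws, see also \cite{BO}]
One has
\be\label{laws}
\cE_t+\cF_x=0,\qquad \eta_t+Q_x=0,\qquad \psi_t+g\eta+N=0,
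\ee
and
\be\label{Q}
Q=(d+\eta)\psi_x+d'B_0-\partial_xB_1 .
\ee
Moreover, $E=\int_\R\cE$ is independent of time.
\end{lem}

\begin{proof}
By the Bernoulli condition, $\cE_t=\int_{-d}^\eta\operatorname{div}(\phi_t\nabla\phi)\,dy-\eta_t\,\phi_t|_\eta$. By the two kinematic conditions, the integral equals $-\cF_x+\eta_t\,\phi_t|_\eta$. This is the first law. The second follows in the same way from $\int_{-d}^\eta\Delta\phi\,dy=0$, and the third from $\psi_t=(\phi_t+\eta_t\phi_y)|_\eta$.

Next, $\int_{-d}^\eta\phi\,dy=(d+\eta)\psi-B_1$. Differentiating in $x$ and using $\psi-\phi|_{y=-d}=B_0$, we get \eqref{Q}.

Finally, $\cF$ is bounded in $L^2(\R)$ by \eqref{bound}. Hence $\partial_t\int\chi(x/R)\cE=O(R^{-1/2})$ for a cutoff $\chi$, and we let $R\to\infty$.
\end{proof}

By \eqref{bound} and the Sobolev embedding, $\eta(t)$ is bounded in $C^3$, and $\nabla\phi(t)$ is bounded and Lipschitz on $\Omega_t$, uniformly in time. In particular $\cF$ is bounded, and
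\be\label{pt}
|\psi_x|\le K\big|\nabla\phi|_\eta\big|,\qquad |N|\le K\big|\nabla\phi|_\eta\big|^2,\qquad |\eta|+|B_0|+|B_1|\le K\cE^{1/2}.
\ee
On each vertical segment we have, for $p=2$ and $p=4$,
$$
\big|\nabla\phi|_\eta\big|^p\le K\int_{-d}^\eta\big(|\nabla\phi|^p+|\nabla\phi|^{p-1}|\nabla^2\phi|\big)dy .
$$
Therefore, for every measurable set $A\subset\R$,
\be\label{trace}
\int_A\big|\nabla\phi|_\eta\big|^2\le K\Big(\int_A\cE\Big)^{1/2},\qquad \big|\nabla\phi|_\eta\big|^4\le K\,\cE\,\sup_y|\nabla\phi| .
\ee

\subsection{Properties of solitary waves}
For a solitary wave of depth $h$ and speed $c$, \eqref{laws} gives $Q=c\eta$ and $c\psi_x=g\eta+N$. Integrating these relations and using \eqref{Q}, we find
\be\label{PN}
\int_\R\eta\psi_x=cM-h\Gamma,\qquad \int_\R N=c\Gamma-gM .
\ee
The reflection $x\mapsto-x$ changes $(c,E,M,\Gamma)$ into $(-c,E,M,-\Gamma)$, so in the rest of this section we take $c>0$. Note that $M>0$ by (S1).

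Let $\cK$ be the Fourier multiplier with symbol $k\coth k$. \emph{Babenko's equation} is
\be\label{Bab}
F^2\cK w-w=w\cK w+\tfrac12\cK(w^2),\qquad w\in H^1(\R).
\ee
It is the Euler--Lagrange equation of $\ell:=\hat E_k-\hat E_p$, where
$$
\hat E_k:=\frac{F^2}2\int_\R w\cK w,\qquad \hat E_p:=\frac12\int_\R w^2(1+\cK w).
$$
Consequently, along any $C^1$ curve $(w,F)$ of solutions,
\be\label{dl}
\dot\ell=2\hat E_k\,\dot F/F .
\ee

The next lemma is classical \cite{St,LH,Ba}. A short proof is given in Appendix \ref{AB}.

\begin{lem}[Identities for solitary waves]\label{Id}
Let $S$ be a solitary wave of depth $h$ and speed $c>0$.
\begin{enumerate}
\item There is a solution $w$ of \eqref{Bab}, called the \emph{conformal profile} of $S$, such that
$$
E_k=gh^3\hat E_k,\qquad E_p=gh^3\hat E_p,\qquad M=h^2\int_\R w(1+\cK w).
$$
It is smooth, even, positive, decreasing on $(0,\infty)$, and exponentially decaying with its derivatives. Moreover,
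\be\label{Ber}
(F^2-2w)\big[(1+\cK w)^2+w'^2\big]=F^2 .
\ee
\item One has
\be\label{Starr}
2E_k=c(cM-h\Gamma),\qquad 3E_p=(c^2-gh)M,
\ee
together with $c\Gamma>gM$, $E_k>E_p$ and $\int w^2<2\hat E_p$.
\end{enumerate}
\end{lem}

\begin{cor}
Every solitary wave of depth $h$ and speed $c>0$ satisfies
\be\label{ineq}
\frac gc<\frac\Gamma M<\sqrt{\frac gh},\qquad \frac23(c^2-gh)<\frac EM<c^2-gh .
\ee
\end{cor}

\begin{proof}
The first inequality is $c\Gamma>gM$. By \eqref{Starr}, the inequality $E_k>E_p$ reads $\Gamma/M<\sqrt{g/h}\,(F^2+2)/(3F)$, and $F^2+2<3F$ because $1<F<2$. Finally, $2E_p<E<2E_k=c^2M-ch\Gamma<(c^2-gh)M$.
\end{proof}

For small waves we need the following form of local uniqueness, proved in Appendix \ref{AA}. As before, $\ve=(F^2-1)^{1/2}$.

\begin{lem}[Small waves]\label{small}
There exist $\ve_0>0$ and a $C^1$ curve $F\mapsto w_F\in H^1(\R)$ of solutions of \eqref{Bab}, defined for $0<\ve<\ve_0$, with $\|w_F\|_{H^1}\le K\ve^{3/2}$ and with the following property. For every $D>0$ there is $\ve_D\in(0,\ve_0)$ such that any solitary wave with $\ve<\ve_D$ and $M\le Dh^2\ve$ has conformal profile $w_F$.
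\end{lem}

\section{Behavior of a pure solution for large times}\label{S3}

\subsection{Statement of the result}
In this section $(\eta,\phi)$ is a regular solution which is pure as $t\to+\infty$. By (S1), we can fix $v_\pm>s_\pm$ such that $v_\pm<|c_j|$ for every outgoing wave with $\rho_j\to\pm\infty$.

\begin{prop}[Decay in a supercritical cone]\label{cone}
There exist $K,\gamma>0$ such that, for all large $t$,
\be\label{dec}
\int_{-v_-t}^{v_+t}\big(\cE+\psi_x^2+|\eta|+|\psi_x|\big)(t,x)\,dx\le Ke^{-\gamma t}.
\ee
\end{prop}

By time reversal, the analogous estimate holds as $t\to-\infty$ for a solution which is pure in that direction.

\subsection{Modulation}
Let $W_R(t):=\bigcup_j[\rho_j(t)-R,\rho_j(t)+R]$.

\begin{lem}[Consequences of purity]\label{loc}
As $t\to+\infty$, the following properties hold.
\begin{enumerate}
\item For each $j$, the functions $\eta,\psi_x,Q,N$, evaluated at $(t,\cdot+\rho_j(t))$, converge locally uniformly to the corresponding functions of $S_j$.
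\item $E=\sum_jE[S_j]$, and
$$
\lim_{R\to\infty}\limsup_{t\to+\infty}\int_{\R\setminus W_R(t)}\big(\cE+|\eta\psi_x|+|N|\big)=0 .
$$
\item $\rho_j(t)/t\to c_j$. In particular, $c_j>v_+$ if $\rho_j\to+\infty$, and $c_j<-v_-$ if $\rho_j\to-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Translate by $\rho_j(t)$. The other waves tend to zero locally, and $d$ tends locally uniformly to the depth of $S_j$. By \eqref{conv} and the $C^3$ bound, $\eta\to\eta_j$ in $C^2_{\rm loc}$. Thus any compact subset of the fluid domain of $S_j$ eventually lies in the translated fluid domain. On such a set $\nabla\phi\to U_j$ uniformly, by \eqref{conv} and the Lipschitz bound. The same bound extends the convergence to the traces and to the vertical integrals.

(2) The statements on $E$ and $\cE$ follow from \eqref{conv}, the separation of the waves and the conservation of energy. The two remaining terms are then controlled by \eqref{pt} and \eqref{trace}.

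(3) Adding a constant to $\rho_j$, we may assume that $\eta_j$ is even. Choose an even $f\in C_c^\infty(\R)$ with $\int\eta_jf''\ne0$, and let $G(t,r):=\int\eta(t,x)f'(x-r)\,dx$. By (1), $G(t,\rho_j(t)+\cdot)$ converges in $C^1_{\rm loc}$ to a function with a simple zero at the origin. Hence, for large $t$, $G(t,\cdot)$ has a unique zero $r(t)$ within a fixed small distance of $\rho_j(t)$, and $r(t)-\rho_j(t)\to0$. Since $\rho_j$ is continuous, the Implicit Function Theorem shows that $r$ is $C^1$. Using $\eta_t=-Q_x$, and the relation $Q=c_j\eta_j$ for $S_j$, we get
$$
r'(t)=\frac{\int Q(t,x)f''(x-r(t))\,dx}{\int\eta(t,x)f''(x-r(t))\,dx}\to c_j .
$$
The claim follows by integration.
\end{proof}

\subsection{Monotonicity of the energy}
Let $\Phi(z):=(1+e^z)^{-1}$. For $\delta>0$ we set $\omega_\pm(t,x):=\delta|\Phi'|(\delta(x\mp v_\pm t))$. Then
\be\label{om}
|\partial_x\omega_\pm|\le\delta\omega_\pm,\qquad |\partial_x^2\omega_\pm|\le\delta^2\omega_\pm,\qquad 0<\omega_\pm\le\delta e^{-\delta|x\mp v_\pm t|}.
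\ee

\begin{lem}[Bound on the energy flux]\label{flux}
For every small $\delta>0$ there exist $K,\gamma>0$ such that, for all large $t$,
$$
\int_\R\omega_\pm|\cF|\le v_\pm\int_\R\omega_\pm\cE+Ke^{-\gamma t}.
$$
\end{lem}

\begin{proof}
By reflection it is enough to treat the sign $+$, which we drop from $\omega,v,s,h$. Fix $v_1\in(s,v)$. Then fix $\kappa\in(0,1)$ so small that $a:=h+\kappa$ satisfies
\be\label{kap}
ga(1+\kappa)<(1-\kappa)v_1^2 ,
\ee
and take $\delta^2a^2<\kappa$.

\smallskip
{\bf Step 1}. \emph{Localization}. Choose $\sigma\in(0,v)$ such that $v+\sigma<c_j$ whenever $c_j>0$, and let $J_t:=\{|x-vt|\le\sigma t\}$. By Lemma \ref{loc}, the energy in the unit neighborhood of $J_t$ tends to zero. Interpolating with \eqref{bound} and using \eqref{d}, we obtain
\be\label{o1}
\sup_{x\in J_t}\Big(|\eta|+|\eta_x|+|\eta_{xx}|+|d-h|+|d'|+\sup_y|\nabla\phi|\Big)=o(1)\qquad\text{as }t\to+\infty .
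\ee
Let $0\le\chi(x)\le1$ be a smooth cutoff supported in $J_t$, equal to $1$ for $|x-vt|\le\sigma t-1$, with derivatives bounded independently of $t$.

\smallskip
{\bf Step 2}. \emph{A barrier}. The function $q:=\phi_t$ is bounded, harmonic and $C^1$ up to the boundary, and $\partial_nq=0$ on the bottom. Let
$$
Z:=\chi\,\omega\,Z_0,\qquad Z_0:=\tfrac12\big[(\eta+a)^2-(y+a)^2\big].
$$
For large $t$ we have $0\le Z_0\le a^2$ in the part of the fluid above $J_t$, and $Z=0$ on the free surface. Therefore
$$
\iint_{\Omega_t}\nabla Z\cdot\nabla(q^2)=2\int_{\partial\Omega_t}Zq\,\partial_nq-2\iint_{\Omega_t}Z|\nabla q|^2\le0 .
$$
Integrating the left-hand side by parts in the other way, we find
\be\label{Green}
\iint_{\Omega_t}q^2(-\Delta Z)+\int_\R q^2(-d'Z_x-Z_y)\big|_{y=-d}\,dx\le\int_\R q^2(\eta_xZ_x-Z_y)\big|_\eta\,dx .
\ee
The terms in which $\chi$ is differentiated are $O(e^{-\delta\sigma t})$, by \eqref{om}. For the other terms, \eqref{om} and \eqref{o1} give, for $x\in J_t$ and large $t$,
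\begin{align*}
-\Delta(\omega Z_0)&=\omega-\partial_x^2(\omega Z_0)\ge(1-\delta^2a^2-o(1))\,\omega\ge(1-\kappa)\omega,\\
(-d'\partial_x-\partial_y)(\omega Z_0)\big|_{y=-d}&=(\kappa+o(1))\,\omega\ge0,\\
(\eta_x\partial_x-\partial_y)(\omega Z_0)\big|_\eta&=(a+\eta)(1+\eta_x^2)\,\omega=(a+o(1))\,\omega .
\end{align*}
Hence \eqref{Green} yields
\be\label{q2}
(1-\kappa)\iint_{\Omega_t}\chi\omega q^2\le(a+o(1))\int_\R\chi\omega\,(q|_\eta)^2+Ke^{-\delta\sigma t}.
\ee

\smallskip
{\bf Step 3}. \emph{Conclusion}. On the free surface $q=-g\eta-\frac12|\nabla\phi|^2$. By \eqref{trace} and \eqref{o1}, we have $(q|_\eta)^2\le(1+\kappa)g^2\eta^2+o(1)\cE$ on $J_t$. Together with \eqref{kap} and \eqref{q2}, this gives
$$
\iint_{\Omega_t}\chi\omega q^2\le v_1^2\int_\R\omega\,g\eta^2+o(1)\int_\R\omega\cE+Ke^{-\delta\sigma t}.
$$
Since $|q\phi_x|\le\frac{v_1}2\phi_x^2+\frac1{2v_1}q^2$, we deduce
$$
\int_\R\chi\omega|\cF|\le(v_1+o(1))\int_\R\omega\cE+Ke^{-\delta\sigma t}.
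$$
Finally, $\int(1-\chi)\omega|\cF|\le Ke^{-\delta\sigma t}$ because $\cF$ is bounded. As $v_1<v$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{cone}}
For $t>0$, let
$$
m(t,x):=\Phi(\delta(x-v_+t))-\Phi(\delta(x+v_-t))\in(0,1),\qquad I(t):=\int_\R m\,\cE .
$$
We have $m_t=v_+\omega_++v_-\omega_-$ and $|m_x|\le\omega_++\omega_-$. By \eqref{laws} and Lemma \ref{flux}, for large $t$,
$$
I'(t)=\int_\R(m_t\cE+m_x\cF)\ge-Ke^{-\gamma t}.
$$
By Lemma \ref{loc}\,(3), $m$ tends to zero uniformly on $W_R(t)$ for each $R$. Hence $I(t)\to0$ by Lemma \ref{loc}\,(2). Integrating from $t$ to $+\infty$, we get $I(t)\le Ke^{-\gamma t}$.

For large $t$ we have $m\ge\frac14$ on $[-v_-t,v_+t]$, which proves the bound on $\cE$. The other terms in \eqref{dec} are estimated, with a smaller $\gamma$, by \eqref{pt}, \eqref{trace} and the Cauchy--Schwarz inequality. \qed

\section{Balance laws across the interaction region}\label{S4}

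In this section we prove Theorem \ref{T1}. The balance of energy is contained in Lemma \ref{loc}\,(2). It remains to show that, for all $(\alpha_0,\beta_0)\in\R^2$,
\be\label{goal}
\sum_{\rm incoming}(\alpha_0M+\beta_0\Gamma)[S_j]=\sum_{\rm outgoing}(\alpha_0M+\beta_0\Gamma)[S_j].
\ee
We take $v_\pm$ so close to $s_\pm$ that Section \ref{S3} applies in both directions of time.

\subsection{Construction of the test functions}
Fix $\theta\in(0,1)$ with $(1+\theta)s_\pm<v_\pm$, and $\chi\in C_c^\infty(-\theta,\theta)$ with $\chi(0)=1$. For $(\tau,X)\in\R^2$, define
\begin{align*}
\alpha^\pm(\tau,X)&:=p_\pm\chi(\tau-X/s_\pm)+q_\pm\chi(\tau+X/s_\pm),\\
\beta^\pm(\tau,X)&:=\frac{s_\pm}g\big[p_\pm\chi(\tau-X/s_\pm)-q_\pm\chi(\tau+X/s_\pm)\big],
\end{align*}
where $p_\pm:=\frac12(\alpha_0+g\beta_0/s_\pm)$ and $q_\pm:=\frac12(\alpha_0-g\beta_0/s_\pm)$. These functions solve the adjoint long wave equations
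\be\label{adj}
\alpha^\pm_\tau+g\beta^\pm_X=0,\qquad \beta^\pm_\tau+h_\pm\alpha^\pm_X=0,
\ee
and they match at $X=0$:
\be\label{match}
\alpha^\pm(\tau,0)=\alpha_0\chi(\tau),\qquad \beta^\pm(\tau,0)=\beta_0\chi(\tau).
\ee
Let $\vartheta$ be a smooth function with $\vartheta=0$ for $x\le-1$ and $\vartheta=1$ for $x\ge1$. For large $T$ and $|t|\le T$, we set
$$
\alpha(t,x):=\vartheta(x)\,\alpha^+\Big(\frac tT,\frac xT\Big)+(1-\vartheta(x))\,\alpha^-\Big(\frac tT,\frac xT\Big),
$$
and we define $\beta$ in the same way. Finally, let
$$
b(x):=\mathbf 1_{[-1,1]}(x)+|d'(x)|+|d(x)-h_\pm|\qquad\text{for }\pm x>0 .
$$
By \eqref{d}, $b\in L^2(\R)$.

\begin{lem}[Estimates on the test functions]\label{test}
The functions $\alpha,\beta$ are bounded uniformly in $T$, and are supported in $|x|\le KT$. At $t=\pm T$ they are supported in $[-v_-T,v_+T]$. Their first derivatives are $O(1/T)$, and
\be\label{res}
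|\alpha_t+g\beta_x|+|\beta_t+d\,\alpha_x|+|d'\alpha_x|+|\alpha_{xx}|\le\frac KT\,b(x)+\frac K{T^2}\mathbf 1_{\{|x|\le KT\}} .
\ee
\end{lem}

\begin{proof}
The statements on the supports follow from the choice of $\theta$. For $|x|\le1$, the differences $\alpha^+-\alpha^-$ and $\beta^+-\beta^-$, evaluated at $(t/T,x/T)$, are $O(1/T)$ by \eqref{match}. Hence all first derivatives, and also $\alpha_{xx}$, are $O(1/T)$ in that region. For $\pm x\ge1$, \eqref{adj} gives $\alpha_t+g\beta_x=0$ and $\beta_t+d\,\alpha_x=(d-h_\pm)\alpha_x$, while $\alpha_{xx}=O(T^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{laws} and \eqref{Q},
\be\label{main}
\Big[\int_\R(\alpha\eta+\beta\psi_x)\,dx\Big]_{t=-T}^{t=T}={\bf I}+{\bf II},
\ee
where
\begin{align*}
{\bf I}&:=\int_{-T}^T\!\int_\R\big[(\alpha_t+g\beta_x)\eta+(\beta_t+d\,\alpha_x)\psi_x+d'\alpha_xB_0+\alpha_{xx}B_1\big]\,dx\,dt,\\
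{\bf II}&:=\int_{-T}^T\!\int_\R\big[\alpha_x\,\eta\psi_x+\beta_xN\big]\,dx\,dt .
\end{align*}
We let $T\to\infty$. The left-hand side of \eqref{main} tends to zero, by Lemma \ref{test} and Proposition \ref{cone}.

\medskip
\noindent\emph{The linear terms}. By \eqref{res} and \eqref{pt},
$$
|{\bf I}|\le\frac KT\int_{-T}^T\Big(\int_\R b\,\big(\cE^{1/2}+|\psi_x|\big)dx\Big)dt+KT^{-1/2}.
$$
The function $\cE^{1/2}+|\psi_x|$ is bounded in $L^2(\R)$. It tends to zero in $L^2_{\rm loc}$ as $|t|\to\infty$, by Proposition \ref{cone}. Since $b\in L^2$, the inner integral is bounded and tends to zero as $|t|\to\infty$. Therefore ${\bf I}\to0$.

\medskip
\noindent\emph{The quadratic terms}. We write ${\bf II}=\int_{-1}^1G_T(\tau)\,d\tau$, with
$$
G_T(\tau):=\int_\R\big[T\alpha_x\,\eta\psi_x+T\beta_xN\big](\tau T,x)\,dx .
$$
The functions $T\alpha_x$, $T\beta_x$ are uniformly bounded, and $\eta\psi_x$, $N$ are bounded in $L^1(\R)$. Hence $G_T$ is uniformly bounded.

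Fix $\tau\in(0,1]$. For an outgoing wave $S_j$, denote by $(\alpha^j,\beta^j,h_j)$ the triple $(\alpha^\pm,\beta^\pm,h_\pm)$ of the side on which it lies, and by $M_j,\Gamma_j$ its mass and circulation. Since $\rho_j(\tau T)/T\to c_j\tau$, the pair $(T\alpha_x,T\beta_x)(\tau T,\cdot+\rho_j(\tau T))$ converges locally uniformly to the constant $(\alpha^j_X,\beta^j_X)(\tau,c_j\tau)$. By Lemma \ref{loc} and \eqref{PN},
$$
\lim_{T\to\infty}G_T(\tau)=\sum_{\rm outgoing}\big[(c_jM_j-h_j\Gamma_j)\alpha^j_X+(c_j\Gamma_j-gM_j)\beta^j_X\big](\tau,c_j\tau).
$$
By \eqref{adj}, the $j$-th term is an exact derivative:
$$
\big[M_j(\alpha^j_\tau+c_j\alpha^j_X)+\Gamma_j(\beta^j_\tau+c_j\beta^j_X)\big](\tau,c_j\tau)
=\frac{\mathrm d}{\mathrm d\tau}\big[(M_j\alpha^j+\Gamma_j\beta^j)(\tau,c_j\tau)\big].
$$
At $\tau=0$ the last bracket equals $\alpha_0M_j+\beta_0\Gamma_j$. At $\tau=1$ it vanishes, because $|c_j|>(1+\theta)\sqrt{gh_j}$.

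For $\tau\in[-1,0)$ the same computation applies to the incoming waves. By dominated convergence,
$$
\lim_{T\to\infty}{\bf II}=\sum_{\rm incoming}(\alpha_0M_j+\beta_0\Gamma_j)-\sum_{\rm outgoing}(\alpha_0M_j+\beta_0\Gamma_j).
$$
In view of \eqref{main}, this limit is zero. This proves \eqref{goal}. \qed

\section{Proof of the non-existence theorems}\label{S5}

We choose units in which $g=1$.

\subsection{Proof of Theorem \ref{T2}}
Let $c_1$ be the speed of $S$, and let $E,M,\Gamma>0$ be its invariants. We define $\cH(S)$ as the set of all $h>0$ for which some solitary wave of depth $h$ has the invariants $(E,M,\Gamma)$.

Such a wave has a positive speed $c$, because $\Gamma>0$. Applying \eqref{ineq} to both waves, we get
\be\label{hh}
h<M^2/\Gamma^2<c_1^2,\qquad h_-<M^2/\Gamma^2<c^2 .
\ee
With (S2), this gives $\cH(S)\subset(\frac12h_-,2h_-)$.

\medskip
{\bf Step 1}. \emph{Non-existence}. Suppose that a pure solution has $S$ as its only incoming wave, and has a single outgoing wave. By Theorem \ref{T1}, the outgoing wave has the invariants $(E,M,\Gamma)$. Its speed is then positive, so its depth is $h_+$ by Lemma \ref{loc}\,(3). Thus $h_+\in\cH(S)$, which proves (1).

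\medskip
{\bf Step 2}. \emph{Arbitrary amplitude}. For $(w,F,h)\in H^1(\R)\times(1,\infty)\times(0,\infty)$, we write $c:=F\sqrt h$, $E_k:=h^3\hat E_k$ and $E_p:=h^3\hat E_p$. Let $\mathcal Z$ be the set of triples which satisfy \eqref{Bab} and
\be\label{Z}
2E_k=c(cM-h\Gamma),\qquad 3E_p=(c^2-h)M,\qquad E_k+E_p=E,
\ee
where $E,M,\Gamma$ are the fixed numbers above. By Lemma \ref{Id}, each solitary wave with these invariants defines a point of $\mathcal Z$. We denote by $\mathcal Z_0$ the set of these points.

We claim that \emph{$h$ is constant along every $C^1$ curve in $\mathcal Z$}. Let $L:=E_k-E_p=h^3\ell$. By \eqref{dl} and \eqref{Z},
$$
\dot L=3(E_k-E_p)\frac{\dot h}h+2E_k\Big(\frac{\dot c}c-\frac{\dot h}{2h}\Big)=(M-c\Gamma)\dot h+(cM-h\Gamma)\dot c .
$$
On the other hand, $L=2E_k-E$, and so
$$
\dot L=-c\Gamma\dot h+(2cM-h\Gamma)\dot c .
$$
Comparing the two expressions, we obtain $\dot h=c\dot c$. Hence $h=\frac12c^2+\text{const}$ along the curve. We insert this in the relation
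$$
E=\tfrac56c^2M-\tfrac12ch\Gamma-\tfrac13hM,
$$
which follows from \eqref{Z}. It shows that $c$ is a root of a fixed cubic polynomial with leading coefficient $-\Gamma/4\neq0$. So $c$ is constant, and therefore $h$ is constant, as claimed.

We now describe $\mathcal Z$ near a point $(w,F,h)\in\mathcal Z_0$. The linearization of \eqref{Bab} with respect to $w$ is
$$
f\mapsto(F^2-2w)(\cK-F^{-2})f-(2F^{-2}w+\cK w)f-[\cK,w]f .
$$
The first term is an isomorphism from $H^1$ to $L^2$, because $F>1$ and, by \eqref{Ber}, $\inf(F^2-2w)>0$. The second term is compact, since its coefficient decays. The third term is Hilbert--Schmidt from $H^1$ to $L^2$. Indeed, the symbol of $\cK$ is Lipschitz, so the Fourier kernel of the commutator is bounded by $K|k-k'|\,|\hat w(k-k')|$. The linearization is therefore a Fredholm operator.

Equations \eqref{Bab} and \eqref{Z} are real analytic. By the Lyapunov--Schmidt reduction, a neighborhood of our point in $\mathcal Z$ is the image, under an analytic map, of the zero set of finitely many analytic functions of finitely many variables. Such a zero set is a locally finite union of connected analytic manifolds \cite[Section 2]{BM}. By the claim, $h$ is constant on each of them. Hence $h$ takes at most countably many values in this neighborhood.

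Since $H^1(\R)$ is separable, countably many such neighborhoods cover $\mathcal Z_0$. This proves (2).

\medskip
{\bf Step 3}. \emph{Small amplitude}. By scaling we may take $h_-=1$; all constants in this step are then absolute. Let $S$ be a Friedrichs--Hyers wave with $c_1^2=1+\ve^2$. By (S3), $\ve/K\le M\le K\ve$. Consider a second solitary wave, of depth $h$ and speed $c$, with the same invariants. From \eqref{ineq} and \eqref{hh},
$$
\tfrac23\ve^2<c^2-h<\tfrac32\ve^2,\qquad |h-1|+|c-1|+|\Gamma/M-1|\le K\ve^2 .
$$
In particular, the parameter $(c^2/h-1)^{1/2}$ of the second wave is comparable to $\ve$, and so is $M/h^2$. If $\ve$ is small, Lemma \ref{small} shows that the conformal profiles of both waves lie on the curve $w_F$.

Let $\Delta$ denote the difference between the values of a quantity for the two waves, and let $\mu:=|\Delta c|+|\Delta h|$. Then $|\Delta F|\le K\mu$. For $F$ between the two Froude numbers, Lemma \ref{small} and \eqref{dl} show that $\ell$ and its derivative along the curve $w_F$ are $O(\ve^3)$. Hence $|\Delta(h^3\ell)|\le K\ve^3\mu$. Since $h^3\ell=E_k-E_p$ and $\Delta(E_k+E_p)=0$, we get
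$$
|\Delta E_k|+|\Delta E_p|\le K\ve^3\mu\le K\ve^2M\mu .
$$
On the other hand, \eqref{Starr} gives
$$
2\Delta E_k=M\big(\Delta c-\Delta h+O(\ve^2\mu)\big),\qquad 3\Delta E_p=M\big(2\Delta c-\Delta h+O(\ve^2\mu)\big).
$$
Thus $\Delta c-\Delta h$ and $2\Delta c-\Delta h$ are both $O(\ve^2\mu)$, and so $\mu\le K\ve^2\mu$. For small $\ve$ this forces $\mu=0$, and in particular $h=1$. This proves (3). \qed

\subsection{Proof of Theorem \ref{T3}}
Suppose that the solution is pure. Let $(E,M,\Gamma)$ be the common value of the two sides of \eqref{balance}. By Lemma \ref{loc}\,(3) and time reversal, the incoming waves have positive speeds. They have depth $h_-$, and their speeds satisfy $c_j^2\le F^2h_-$.

\medskip
\noindent\emph{Deeper water}. Here $c_j^2\le h_+$ for every incoming wave. Summing \eqref{ineq} over these waves, we get $\Gamma>M/\sqrt{h_+}$.

An outgoing wave which goes to $+\infty$ has depth $h_+$ and positive speed, so $\Gamma_j<M_j/\sqrt{h_+}$ by \eqref{ineq}. An outgoing wave which goes to $-\infty$ satisfies the same inequality, since $\Gamma_j<0<M_j$. Hence $\Gamma<M/\sqrt{h_+}$, a contradiction. The last assertion in (1) follows from (S2).

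\medskip
\noindent\emph{Shallower water}. Suppose that all the outgoing waves go to $+\infty$, and let
$$
\bar c^{\,2}:=\frac1M\sum_{\rm outgoing}M_jc_j^2,\qquad \bar c>0 .
$$
We claim that $\bar c^{\,2}<h_-$. If $h_+\le\frac12h_-$, this follows from (S2). Under the other hypothesis, we apply the energy bounds in \eqref{ineq}, first to the outgoing waves and then to the incoming ones:
$$
\tfrac23(\bar c^{\,2}-h_+)M<E<(F^2-1)h_-M\le\tfrac23(h_--h_+)M .
$$
This proves the claim. By \eqref{ineq} and the convexity of $r\mapsto r^{-1/2}$,
$$
\Gamma>\sum_{\rm outgoing}\frac{M_j}{c_j}\ge\frac M{\bar c}>\frac M{\sqrt{h_-}} .
$$
But \eqref{ineq} for the incoming waves gives $\Gamma<M/\sqrt{h_-}$, a contradiction. \qed

\appendix

\section{Proof of Lemma \ref{small}}\label{AA}

{\bf Step 1}. \emph{The curve}. We use the usual KdV scaling $w(\xi)=\ve^2W(\ve\xi)$; see \cite{Be,PS}. Let $\cK_\ve$ be the multiplier with symbol $\ve k\coth(\ve k)$, and let $m_\ve:=\ve^{-2}(F^2\cK_\ve-1)$. Equation \eqref{Bab} becomes
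\be\label{fix}
W=\mathcal N_\ve(W):=m_\ve^{-1}\big[W\cK_\ve W+\tfrac12\cK_\ve(W^2)\big].
\ee
The function $k\coth k-1$ is comparable to $k^2/(1+|k|)$. Hence $\cK_\ve\to1$ in $\mathcal L(H^1,L^2)$. The symbol of $m_\ve$ is at least $1$ and converges locally uniformly to $1+k^2/3$. It also satisfies $|k|/m_\ve(k)\le K(|k|^{-1}+\ve)$. Hence $m_\ve^{-1}\to(1-\frac13\partial^2)^{-1}$ in $\mathcal L(L^2,H^1)$. It follows that the quadratic maps $\mathcal N_\ve$ converge in norm, on $H^1$, to
$$
\mathcal N_0(W):=\tfrac32(1-\tfrac13\partial^2)^{-1}W^2 .
$$

The only nonzero even fixed point of $\mathcal N_0$ is $W_0(X)=\operatorname{sech}^2(\sqrt3X/2)$. The operator $1-\mathcal N_0'(W_0)$ is a compact perturbation of the identity. Its kernel is spanned by the odd function $W_0'$, so it is invertible on even functions.

By the Implicit Function Theorem, for small $\ve$ equation \eqref{fix} has a unique even solution $W_\ve$ in a fixed $H^1$ neighborhood of $W_0$. It depends continuously on $\ve$, and the linearization at $W_\ve$ is invertible on even functions. We set $w_F:=\ve^2W_\ve(\ve\,\cdot)$, so that $\|w_F\|_{H^1}\le K\ve^{3/2}$. This curve is continuous in $H^1$. The Implicit Function Theorem, now applied to \eqref{Bab}, shows that it is $C^1$.

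\medskip
{\bf Step 2}. \emph{A priori bounds}. Consider a sequence of solitary waves with $\ve\to0$ and $M\le Dh^2\ve$, and let $w$ be their conformal profiles. It suffices to show that the rescaled profiles $W$ converge to $W_0$ in $H^1$ along a subsequence. Constants may now depend on $D$. By Lemma \ref{Id},
$$
\int w\le M/h^2\le D\ve,\qquad \int w^2\le2\hat E_p=\tfrac23\ve^2M/h^2\le D\ve^3 .
$$
By \eqref{Ber}, the function $F^3-(F^2-2w)^{3/2}$ is $3F$-Lipschitz. It lies between $0$ and $3Fw$, so it tends to zero in $L^2$, and hence uniformly. Thus $w\le\frac14$ for small $\ve$, and \eqref{Ber} gives
$$
w'^2+2\cK w\le\frac{2w}{F^2-2w}\le2w+8w^2 .
$$
Since $\int\cK w=\int w$, we deduce that $\|w\|_{H^1}\le3\|w\|_{L^2}$.

The symbol of $F^2\cK-1$ is at least $\ve|k|/K$. Therefore \eqref{Bab} gives
$$
\ve\|w'\|_{L^2}\le K\|w\|_{L^\infty}\|w\|_{H^1}\le K\|w'\|_{L^2}^{1/2}\|w\|_{L^2}^{3/2},
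$$
and so $\|w'\|_{L^2}\le K\ve^{-2}\|w\|_{L^2}^3\le K\ve^{5/2}$.

\medskip
{\bf Step 3}. \emph{Compactness}. By Step 2, $W$ is bounded in $H^1\cap L^1$. Since $W$ is even and decreasing on $(0,\infty)$, we also have $0<W(X)\le D/|X|$. A subsequence therefore converges in $L^2\cap L^\infty$. By \eqref{fix}, $W-\mathcal N_0(W)\to0$ in $H^1$. So the subsequence converges in $H^1$ to an even fixed point of $\mathcal N_0$. The limit is not zero, because \eqref{fix} implies $\|W\|_{H^1}\le K\|W\|_{H^1}^2$. Hence it is $W_0$. \qed

\section{Identities for solitary waves}\label{AB}

Here we prove Lemma \ref{Id}. By scaling we take $g=h=1$, so that $c=F$, and we place the crest at $x=0$.

The complex potential of the flow in the moving frame, divided by $-c$, maps the fluid domain conformally onto the strip $\{-1<\operatorname{Im}\zeta<0\}$. Let $z(\zeta)=x+iy$ be the inverse map, normalized so that $\zeta=0$ corresponds to the crest, and let $\xi:=\operatorname{Re}\zeta$. Up to a constant, $\phi_S=c(x-\xi)$.

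Define $w(\xi):=\operatorname{Im}z(\xi)$ for real $\xi$. It inherits from $\eta_S$ the properties listed in (S1). The harmonic function $Y:=\operatorname{Im}(z-\zeta)$ equals $w$ on the top of the strip and vanishes on the bottom. In particular $Y>0$ in the strip. The Dirichlet-to-Neumann operator of this boundary value problem is $\cK$, so
$$
z'=1+\cK w+iw'\qquad\text{on }\R .
$$
The Bernoulli condition reads $c^2/|z'|^2=c^2-2w$, which is \eqref{Ber}.

The function $c^2/z'-c^2$ is holomorphic and decaying, and it is real on the bottom. On $\R$ it equals $(c^2-2w)\overline{z'}-c^2$. Take a primitive which is real on the bottom. Its imaginary part on $\R$ is then $w^2-c^2w$, and the Cauchy--Riemann equations give
$$
\cK(w^2-c^2w)=(c^2-2w)(1+\cK w)-c^2 .
$$
This is \eqref{Bab}.

Now let $A_0:=\int w^2$, $A_1:=\int w\cK w$ and $A_2:=\int w^2\cK w$. By Green's formula in the strip,
$$
A_1=\iint|\nabla Y|^2>0,\qquad A_2=2\iint Y|\nabla Y|^2>0 .
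$$
We have $dx=(1+\cK w)\,d\xi$ on the surface, and $\int\cK w=\int w$. Using also the conformal invariance of the Dirichlet integral, we obtain
$$
M=\int w+A_1,\qquad \Gamma=c\int w,\qquad 2E_k=c^2A_1,\qquad 2E_p=A_0+A_2 .
$$
This proves (1), the first identity in \eqref{Starr}, and the bound $A_0<2E_p$.

Finally, we integrate \eqref{Bab} against $1$ and against $w$:
$$
(c^2-1)\int w=A_1+\tfrac12A_0,\qquad c^2A_1=A_0+\tfrac32A_2 .
$$
It follows that
$$
(c^2-1)M=c^2A_1+\tfrac12A_0=3E_p,\qquad c\Gamma-M=\tfrac12A_0>0,\qquad E_k-E_p=\tfrac14A_2>0 .
$$
This completes the proof of (2). \qed

\end{document}
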